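# The topology of Gaussian free field level lines in finitely connected domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Liu and Wu computed the probability that all level lines of a Gaussian free field with alternating boundary values cross an annulus. We compute the probability of every isotopy class of the level lines, in every finitely connected planar domain, with any even number of marked points on each boundary component. The answer is a ratio of two explicit series, obtained from a twisted Fredholm determinant, whose $k$-th terms are $O(e^{-ck^2})$. In the annulus it reduces to theta series.

## 1. Introduction

### 1.1 Setting

Let $D$ be a planar domain with $g+1$ boundary components, none a point. Boundary points are prime ends, and $\partial D$ is oriented with $D$ on its left. Let $h:\partial D\to\{0,1\}$ be piecewise constant, jumping up at $x_1,\dots,x_N$ and down at $y_1,\dots,y_N$. These are the *marked points*. A boundary component need not contain any.

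Let $\Phi$ be the Gaussian free field (GFF) with covariance $\sim-\log|z-w|$ and boundary values $\pi h$. We use the following standard facts about its level line $\eta$ from $x_1$. See [SS], [ASW] and [ALS, §3, in particular Proposition 3.16].

- **(L1)** Almost surely $\eta:[0,T]\to\bar D$ is a continuous simple curve determined by $\Phi$. It meets $\partial D$ only at $x_1$ and at its endpoint, which is one of the $y_i$.
- **(L2)** Given $\eta[0,t]$, for a stopping time $t\le T$, the field in $D_t=D\setminus\eta[0,t]$ is a GFF with boundary values $\pi h_t$. Here $h_t$ is $h$ on $\partial D$, $0$ on the left of $\eta$ and $1$ on its right. For $t=T$, the other level lines of $\Phi$ are the level lines of this field.
- **(L3)** Before time $T$, $\eta$ is locally absolutely continuous with respect to SLE$_4$. So in a chordal Loewner chart its driving function has the form $x_1+2B_t+\int_0^tA_s\,ds$.

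An *arc system* is an isotopy class, with fixed endpoints, of $N$ disjoint simple arcs joining the $x_j$ to the $y_i$. It records the pairing, the windings, and how the arcs pass between the holes. The level lines define a random arc system $\boldsymbol\alpha$.

### 1.2 Previous results

For $g=0$ the law of $\boldsymbol\alpha$ was found by Kenyon–Wilson [KW] and Peltola–Wu [PW]. Karrila–Peltola–Schoug [KPS] extended this to larger jumps, again in simply connected domains.

Hagendorf–Bernard–Bauer [HBB] treated a single curve in an annulus. Aru–Bordereau [AB] constructed single-curve SLE$_4$ in multiply connected domains from level lines and proved that its partition function is finite.

For several curves, the best result I know is that of Huang–Liu–Wu [HLW, Theorem 1.2]. It concerns an annulus with equally many marked points on the two circles, and gives $\mathbb P[\boldsymbol\alpha=\alpha]$ when *every* arc of $\alpha$ crosses the annulus. They leave the other patterns open, and note the difficulty of general multiply connected domains, where the variables outnumber the BPZ equations.

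### 1.3 The theorem

A *cut system* consists of $g$ disjoint piecewise smooth crosscuts, with unmarked endpoints, whose complement is simply connected. Fix one and write $D=\mathbb H/\Gamma$. Lift the complement of the cuts to a fundamental polygon, and lift the marked points to its boundary. Arrange that $\infty$ is an unmarked boundary point of the polygon, away from the cuts.

The cuts give $2g$ sides, labelled $a\in\{\pm1,\dots,\pm g\}$. Let $\gamma_a\in\Gamma$ map side $-a$ to side $a$. Lift these maps to $SL_2(\mathbb R)$ with $\gamma_{-a}=\gamma_a^{-1}$. This fixes $\sqrt{\gamma'}$ for every $\gamma\in\Gamma$. Put
$$n_a=h(\text{right end of side }a)-h(\text{left end of side }a).$$

Take matrices $\rho_a=\rho_{-a}^{-1}\in GL_d(\mathbb C)$, vectors $v_j$ and covectors $u_i$. They describe the flat bundle $(\mathbb H\times\mathbb C^d)/\{(z,v)\sim(\gamma_az,\rho_av)\}$, with $v_j$ placed at $x_j$ and $u_i$ at $y_i$. For a word $w$ in the letters $a$, let $\gamma_w,\rho_w$ be the corresponding products. Let $\lambda_w$ be the eigenvalue of $\gamma_w\neq 1$ of modulus greater than one. Define $F_k$ by
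$$
\sum_{k\ge0}F_ks^k=
\exp\Big(-\sum_{\substack{w\ne\emptyset\\ \text{cyclically reduced}}}\frac{s^{|w|}}{|w|}\,\frac{\operatorname{tr}\rho_w}{\lambda_w-\lambda_w^{-1}}\Big)\,
\det\Big[\sum_{w\text{ reduced}}s^{|w|}\,\frac{u_i\rho_wv_j\,\sqrt{\gamma_w'(x_j)}}{y_i-\gamma_wx_j}\Big]_{i,j=1}^N. \tag{1}
$$
Each $F_k$ is a finite sum. Let $\hat F_k$ be the sum of those terms in which every letter $a$ occurs exactly $n_a$ more times than $-a$.

Now let $d=2$ and $\rho_a\in SL_2(\mathbb C)$. A *lamination* $L$ is an isotopy class of disjoint simple curves, consisting of $N$ arcs pairing the marked points and finitely many non-contractible loops. Put
$$W_L=\prod_{\text{loops}}\operatorname{tr}(\text{holonomy})\prod_{\text{arcs }x_j\to y_i}u_i\,(\text{holonomy})\,v_j .$$
For an arc joining two $x$'s or two $y$'s, use the determinant pairing with any fixed sign. The $W_L$ are linearly independent, and $\hat F_k$ is a finite combination of them (Lemma 2). One finds the combination by resolving crossings with the $SL_2$ skein relation.

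Suppose the arcs of $L$ form an arc system, and orient them from $x$ to $y$. Let $\nu(L)$ be the number of orientations of the loops that make $L$ homologous in $\bar D$ to the oriented chain $\{h=1\}\subset\partial D$. For a set $\mathcal A$ of arc systems, define a linear functional by
$$\Lambda_{\mathcal A}(W_L)=\begin{cases}\nu(L)&\text{if the arcs of $L$ form an element of }\mathcal A,\\0&\text{otherwise.}\end{cases}$$
Write $\Lambda_\alpha$ when $\mathcal A=\{\alpha\}$, and $\Lambda$ when $\mathcal A$ consists of all arc systems.

**Theorem 1.** *For every $(D,h)$ and every arc system $\alpha$,*
$$\boxed{\ \mathbb P[\boldsymbol\alpha=\alpha]=\frac{\sum_{k\ge0}\Lambda_\alpha(\hat F_k)}{\sum_{k\ge0}\Lambda(\hat F_k)}\ }$$
*The denominator is nonzero, and $|\Lambda_{\mathcal A}(\hat F_k)|\le Ce^{-ck^2}$ uniformly in $\mathcal A$. In particular, the probability that every representative of $\boldsymbol\alpha$ crosses the cuts at least $k$ times is $O(e^{-ck^2})$.*

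Section 7 recovers the theorem of [HLW] and works out the non-crossing patterns in the first open case.

**Method and credit.** Detecting laminations by $SL_2$ holonomy is due to Kenyon [K], building on Fock–Goncharov [FG]. For CLE$_4$ in a punctured disc, Dubédat [D2] used a tau function as a martingale, and Basok–Chelkak [BC] expanded entire functions in laminations. Our observable is suggested by non-abelian bosonization: two Dirac fermions are an $SU(2)_1$ theory times a free boson, and fixing the $n_a$ isolates the first factor. No field theory is used in the proofs. We need no uniqueness statement for the BPZ equations. Instead we prove a bound that is uniform over all slit domains (Section 5).

## 2. Expansion in laminations

An *invariant function* is a function of $(\rho,u,v)$ that is holomorphic in $\rho\in SL_2(\mathbb C)^g$, multilinear in the $u_i,v_j$, and invariant under $SL_2$ changes of basis. Put $\|\rho\|=\max(1,\max_a\|\rho_a\|)$. Call such a function *$B$-tame* if, for unit $u_i,v_j$,
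$$|f|\le\exp\big(B(1+\log^2\|\rho\|)\big).$$
*Tame convergence* means pointwise convergence with a common $B$. Changing the cuts replaces the $\rho_a$ by fixed words and transports $u,v$ by fixed words. So tameness and tame convergence do not depend on the cuts.

Let $|L|$ be the minimal number of crossings of $L$ with the cuts. Note that $\nu(L)\le2^{|L|}$.

**Lemma 2.** *The $W_L$ form a basis of the polynomial invariant functions. Every $B$-tame $f$ is a tame limit of polynomial ones, and has an expansion*
$$f=\sum_Lp_L(f)W_L,\qquad \sum_L|p_L(f)|A^{|L|}\le C(A,B,g,N)\quad\text{for all }A\geq 1.$$
*The functionals $p_L$ and $\Lambda_{\mathcal A}=\sum_L\Lambda_{\mathcal A}(W_L)\,p_L$ are continuous under tame convergence, hence independent of the cuts.*

*Proof.* Identify covectors with vectors by the determinant. A perfect matching of $m$ tensor slots defines the invariant $\prod[p,q]$, where $p<q$ and $[p,q]$ is the determinant of the vectors in slots $p,q$.

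The orthogonal projection of a standard basis tensor onto the invariants is either zero or $(m/2+1)^{-1}$ times an average of signed matchings. So an invariant tensor $T$ is a combination of matchings whose coefficients have $\ell^1$ norm at most $2^m\|T\|$. The relation
$$[p,r][q,s]=[p,q][r,s]+[p,s][q,r]\qquad(p<q<r<s)$$
lowers the number of crossings. Hence each matching is a *nonnegative* combination of noncrossing ones. Evaluating with the vector $(1,p)$ in slot $p$ shows that the coefficients sum to at most $m^{m/2}$.

By the Peter–Weyl theorem on $SU(2)^g$, $f=\sum_{\mathbf m\in\mathbb N^g}f_{\mathbf m}$. Here $f_{\mathbf m}$ is the contraction of $\bigotimes_{a>0}\rho_a^{\otimes m_a}$ and $u,v$ with an invariant tensor $T_{\mathbf m}$. This tensor has one slot for each marked point, and $m_a$ symmetrized slots for each of the sides $\pm a$.

Order the slots along the boundary of the polygon. A noncrossing matching then glues to a simple multicurve. It contributes $\pm2^cW_L$, where $c$ counts contractible loops and $c+|L|\le|\mathbf m|$. Therefore
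$$f_{\mathbf m}=\sum_{|L|\le|\mathbf m|}p_LW_L,\qquad \sum|p_L|\le C(|\mathbf m|+2)^{C|\mathbf m|}\|T_{\mathbf m}\|. \tag{2}$$

For independence, represent each $L$ with a minimal number of crossings, say $m_a$ on cut $a$. Then no chord returns to the side it starts from. The function $W_L$ has only components $\mathbf m'\le\mathbf m$. Its component $\mathbf m$ is obtained by symmetrizing over each side. It is thus a noncrossing monomial in the brackets of $2g+2N$ vectors, and this monomial determines $L$. Noncrossing bracket monomials are linearly independent, by classical invariant theory [KR]. Taking a maximal $\mathbf m$ in a linear relation proves independence.

Finally, apply Schur orthogonality to $f$ at $\rho_a=k_a\operatorname{diag}(e^s,e^{-s})k_a'$, with $k_a,k_a'\in SU(2)$. This gives
$$\|T_{\mathbf m}\|\le C\prod_{a>0}(m_a+1)\;e^{-s|\mathbf m|+B(1+s^2)}.$$
With $s=|\mathbf m|/2B$ we get $\|T_{\mathbf m}\|\le Ce^{-c|\mathbf m|^2}$. So the partial sums of $\sum f_{\mathbf m}$ converge tamely, and (2) can be summed over $\mathbf m$. Each $T_{\mathbf m}$ is continuous under tame convergence, and dominated convergence gives the rest. ∎

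For scalar holonomies $\chi_a$, the chain $\{h=1\}$ has holonomy $\chi^n=\prod_{a>0}\chi_a^{n_a}$. Checking on each $W_L$ therefore gives
$$\Lambda(f)=\text{the coefficient of }\chi^n\text{ in }f\text{ at }\rho_a=\operatorname{diag}(\chi_a,\chi_a^{-1}),\ v_j=\mathbf e_1,\ u_i=\mathbf e_1^*. \tag{3}$$

## 3. The determinant

### 3.1 Presentations

We need more general coordinates than those of §1.3. Let $X$ be the Schottky double of $D$. Cut $D$ into simply connected pieces along finitely many disjoint crosscuts with unmarked endpoints. Embed the double of each piece conformally in its own Riemann sphere, symmetrically about $\mathbb R$ and with the piece in $\mathbb H$. Require the embedding to extend conformally a little across the cuts. We call this a *presentation*.

The image $P$ is the complement of disjoint Jordan discs $\Delta_a\subset\mathbb C$, one for each side of a cut. The gluing map $\gamma_a=\gamma_{-a}^{-1}$ sends a neighbourhood of $\partial\Delta_{-a}$ conformally onto one of $\partial\Delta_a$, exchanging inside and outside. Choose square roots with $(\sqrt{\gamma_{-a}'}\circ\gamma_a)\sqrt{\gamma_a'}=1$, and define $n_a,\rho_a$ as before. The presentations of §1.3 are called *Fuchsian*.

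Let $C_a$ be a clockwise *outer contour* just outside $\Delta_a$. Then $\gamma_aC_{-a}$ is a counterclockwise *inner contour* just inside $\Delta_a$. Put $K(z,w)=1/(z-w)$ if $z,w$ lie on the same sphere, and $K=0$ otherwise. On $\mathbb C^d$-valued functions on the outer contours, define
$$\mathcal Lf(z)=\sum_a\oint_{C_{-a}}K(z,\gamma_a\xi)\sqrt{\gamma_a'(\xi)}\,\rho_af(\xi)\,\frac{d\xi}{2\pi i}.$$
Set
$$\tau=\det(1-\mathcal L),\qquad S(\cdot,x)=(1-\mathcal L)^{-1}K(\cdot,x),\qquad F=\tau\det[u_iS(y_i,x_j)v_j].$$

Take the $u_i,v_j$ from the standard basis, so that each marked point has a *colour* in $\{1,\dots,d\}$. Fredholm's expansion of a minor reads $F=\sum_kF_k$, where
$$F_k=\frac{(-1)^k}{k!}\sum_{a_1,\dots,a_k}\ \sum_{\text{colours}}\oint\!\cdots\!\oint\mathcal C\ \prod_{l=1}^k(\rho_{a_l})_{c(\gamma_{a_l}\xi_l),\,c(\xi_l)}\sqrt{\gamma_{a_l}'(\xi_l)}\,\frac{d\xi_l}{2\pi i}. \tag{4}$$
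Here $\mathcal C=\det[\delta_{c(z),c(w)}K(z,w)]$. Its rows are indexed by the points $y_i,\xi_l$ and its columns by the points $x_j,\gamma_{a_l}\xi_l$.

List all these points as $z_p$. Give rows the charge $\varepsilon_p=-1$ and columns the charge $\varepsilon_p=+1$. On a single sphere, $\mathcal C$ vanishes unless each colour has total charge zero. In that case Cauchy's formula gives
$$\mathcal C=\pm\prod_{p<q,\ c_p=c_q}(z_p-z_q)^{\varepsilon_p\varepsilon_q}. \tag{5}$$

Define $\hat F_k$ by restricting the letters as in §1.3, and put $\hat F=\sum_k\hat F_k$. The restriction says that the two contours at $\Delta_a$ carry total charge $n_a$.

A bounded holomorphic function on a fixed neighbourhood of the outer contours is within $Ce^{-cm}$ of a fixed $m$-dimensional space of piecewise polynomials. So the $m$-th singular value of the matrix defining $\mathcal C$ is at most $C(k+1)e^{-cm}$. Hence $|\mathcal C|\le Ce^{-ck^2}$, and
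$$|F_k|,\ |\hat F_k|\le Ce^{-ck^2}\|\rho\|^k. \tag{6}$$
This bound is uniform over kernels that are uniformly bounded and holomorphic in $z$ on such a neighbourhood. In particular $\hat F$ is tame for $d=2$. Since $\hat F_k$ has only components with $|\mathbf m|\le k$, (2) and (6) give the bound on $\Lambda_{\mathcal A}(\hat F_k)$ in Theorem 1.

In a Fuchsian presentation, (4) agrees with (1). Indeed, by residues the $a$-th summand of $\mathcal L$ sends $K(\cdot,x)$ to $\rho_a\sqrt{\gamma_a'(x)}\,K(\cdot,\gamma_ax)$ if $x$ is outside $C_{-a}$, and to zero if $x$ is inside. So only reduced words survive. The trace associated with a reduced word $w=a_1\cdots a_k$ is
$$\operatorname{tr}\rho_w\oint_{C_{-a_k}}\frac{\sqrt{\gamma_w'(\xi)}}{\xi-\gamma_w\xi}\frac{d\xi}{2\pi i}.$$
It equals $\operatorname{tr}\rho_w/(\lambda_w-\lambda_w^{-1})$ if $a_1\ne-a_k$. Otherwise both fixed points lie inside the contour and it vanishes. Now expand $\log\det(1-s\mathcal L)$ and $(1-s\mathcal L)^{-1}$ in $s$.

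### 3.2 Independence of the presentation

A *section* is a holomorphic $\rho$-twisted half-differential on $X$. Concretely, it is a function $f$ holomorphic near $P$, vanishing at $\infty$, with
$$f(\gamma_az)\sqrt{\gamma_a'(z)}=\rho_af(z). \tag{7}$$
If there is no nonzero section, Riemann–Roch provides the Szegő kernel [F2]. It transforms as a section in $z$ and as a dual section in $w$, and its only singularity is $\mathrm{Id}/(z-w)$.

**Lemma 3.**

(a) *$\tau(\rho)=0$ if and only if there is a nonzero section. Otherwise $S$ is the Szegő kernel.*

(b) *$\tau\neq0$ when all $\rho_a=\mathrm{Id}$.*

(c) *Changing the presentation multiplies $\hat F$ by a nonzero factor independent of the flat bundle and of $u,v$.*

*Proof.* (a) By Cauchy's formula on the inner contours, a section satisfies $f=\mathcal Lf$, and the Szegő kernel satisfies $S=K+\mathcal LS$.

Conversely let $f=\mathcal Lf$. Then $f$ is holomorphic outside the inner contours. Near $\partial\Delta_a$, let $f_a^\sharp$ be the function predicted by (7) from the values of $f$ near $\partial\Delta_{-a}$. The equation says that $f$ is the Cauchy integral of $f_a^\sharp$ plus a function holomorphic in $\Delta_a$. So $f-f_a^\sharp$ extends holomorphically to $\Delta_a$. The functions $f-f_a^\sharp$ and $f_{-a}^\sharp-f$ correspond under (7). They define a holomorphic half-differential on the sphere $\Delta_a\cup_{\gamma_a}\Delta_{-a}$, which must vanish. Thus $f$ is a section.

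(b) We may take $d=1$. For a section $f$, the form $f(z)\overline{f(\bar z)}\,dz$ is holomorphic on $X$. Its integral over $\partial D$ is zero and equals $\int|f|^2$. So $f=0$.

(c) Lift each piece to the universal cover $\mathbb H$ and reflect. This map is univalent, so its derivative has a square root. It identifies the half-differentials of the presentation with the Fuchsian ones, up to a sign at each cut. By homogeneity, these signs multiply $\hat F$ by $\pm1$, so we may assume they are trivial. Then $S$ is intrinsic by (a), up to coordinate factors at the marked points.

It remains to treat $\tau$. Write $\mathcal L=K\mathcal T$, where $\mathcal T$ carries functions on the outer contours to measures on the inner ones. With $\mathcal R=\mathcal T(1-K\mathcal T)^{-1}$ we have $S^\circ:=S-K=K\mathcal RK$.

Vary one matrix by $\dot\rho_a=Y\rho_a$, and let $1_a$ be the indicator of the two contours at $\Delta_a$. Then $\dot{\mathcal T}=Y1_a\mathcal T-\mathcal T1_aY$, so
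$$\dot\tau/\tau=-\operatorname{Tr}\big[\mathcal R\,Y(K1_a-1_aK)\big].$$
For a counterclockwise curve just outside $C_a$,
$$\oint K(\xi,z)K(z,w)\frac{dz}{2\pi i}=K(\xi,w)\big(1_a(w)-1_a(\xi)\big).$$
Therefore
$$\dot\tau/\tau=-\oint\operatorname{tr}\big(YS^\circ(z,z)\big)\frac{dz}{2\pi i}. \tag{8}$$
For any conformal $\phi$ we have $\sqrt{\phi'(z)\phi'(w)}/(\phi(z)-\phi(w))=1/(z-w)+O(z-w)$. So $S^\circ(z,z)\,dz$ is an intrinsic holomorphic one-form on $X$ with values in endomorphisms. The right side of (8) is a universal constant times the cup product of its class with the class of the deformation in $H^1(X,\mathrm{End})$. This does not refer to the presentation. The set $\{\tau\ne0\}$ is connected, so $\tau$ changes by a constant factor.

Finally, $\hat F$ is the average of $F(\chi\rho)/\chi^n$ over flat unitary line bundles $\chi$ trivialized at the marked points. This operation is intrinsic, because $\chi^n$ is the holonomy along $\{h=1\}$. ∎

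## 4. Ward identities and the denominator

In this section presentations have a single sphere, and $h$ may be any integer-valued function with jumps $\pm1$. Let $H$ be its bounded harmonic extension, and put $\omega=-2\pi i\,\partial_zH$.

By reflection, $\omega\,dz$ is a meromorphic differential on $X$. It has simple poles with residues $\varepsilon_p$ at the marked points, and periods $2\pi i\,n_a$ around the $\Delta_a$. These data determine it, since a holomorphic differential with zero $A$-periods vanishes. Write
$$\omega(z)=\frac{\varepsilon_p}{z-z_p}+b_p+O(z-z_p).$$

Let $\langle O\rangle$ denote the series for $\hat F$ with $\mathcal C$ replaced by $O\,\mathcal C$. Let $j_c(z)=\sum_{p:\,c_p=c}\varepsilon_p/(z-z_p)$, summed over both marked and contour points, and let $J=\sum_cj_c$.

**Lemma 4.** *For unmarked $z,z'$ outside the contours,*
$$\langle J(z)\rangle=\omega(z)\hat F,\qquad \langle J(z)J(z')\rangle=U(z,z')\hat F,$$
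*where $U$ does not depend on $(\rho,u,v)$.*

*Proof.* We prove the first identity for arbitrary distinct complex marked points outside the contours, with $\omega$ defined by its residues and periods.

Add a row $z$ and a column $\tilde z$ of the same colour, and sum over that colour. By (5), this multiplies $\mathcal C$ by
$$\Pi(z,\tilde z)=\frac d{z-\tilde z}-J(z)+O(z-\tilde z).$$
When $\tau\ne0$, the enlarged $F$ also equals
$$F\operatorname{tr}S(z,\tilde z)-\tau\sum_{i,j}\mathrm{cof}_{ij}\ u_iS(y_i,\tilde z)S(z,x_j)v_j,$$
where $\mathrm{cof}_{ij}$ are the cofactors of $[u_iS(y_i,x_j)v_j]$. By Lemma 3, the constant term as $\tilde z\to z$ is a meromorphic differential on $X$ with at most simple poles at the marked points.

Such differentials form a finite-dimensional space. So the conclusion extends to all $\rho$ by continuity, and survives the averaging that defines $\hat F$. Thus $\langle J(z)\rangle dz$ is such a differential. Counting charges, its residues are $\varepsilon_p\hat F$ and its periods are $2\pi i\,n_a\hat F$. This proves the first identity.

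Apply it with an extra pair $z',\tilde z$ of marked points. We get
$$\langle J(z)\Pi(z',\tilde z)\rangle=\tilde\omega(z;z',\tilde z)\,\langle\Pi(z',\tilde z)\rangle .$$
Here $\tilde\omega$ is the normalized differential with its two extra poles subtracted. It is holomorphic in $z',\tilde z$ and independent of $(\rho,u,v)$. Comparing constant terms as $\tilde z\to z'$ gives the second identity. ∎

Let $G(h)$ be the value of $\hat F$ for $d=1$ and $\rho=u=v=1$. For $d=2$ and diagonal $\rho$, the determinant factors over the two colours. So (3) gives
$$\Lambda(\hat F)=G(h)\,G(0). \tag{9}$$
By (5) and Lemma 4 with $d=1$,
$$\partial_{z_p}G(h)=\varepsilon_pb_p\,G(h). \tag{10}$$
Following [D1], define the regularized energy in the coordinate of the presentation:
$$\mathcal E(h)=\lim_{\epsilon\to0}\Big(\pi\int_{(P\cap\mathbb H)\setminus\bigcup_pB(z_p,\epsilon)}|\nabla H|^2+2N\log\epsilon\Big).$$

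**Lemma 5.** *In a Fuchsian presentation, $|G(h)|=|G(0)|\,e^{-\mathcal E(h)/2}$ and $G(0)\ne0$.*

*Proof.* Move a marked point $z_p$ by $\delta$, obtaining $\tilde h$ and $\tilde\omega$. Green's formula gives
$$\mathcal E(\tilde h)-\mathcal E(h)=-\varepsilon_p\lim_{\epsilon\to0}\int_{z_p+\epsilon}^{z_p+\delta-\epsilon}(\omega+\tilde\omega).$$
The contributions of the two poles cancel, so $\partial_{z_p}\mathcal E=-2\varepsilon_pb_p$. By (10), $|G(h)|e^{\mathcal E(h)/2}$ does not change as marked points move.

It also does not change when a point passes through a cut. By (7), the factor $\chi_a^{\pm1}$ acquired by $F$ matches the change in $n_a$. The factor $|\gamma_a'|^{1/2}$ matches the change of coordinate in $\mathcal E$.

When adjacent points $x,y$ collide, leaving boundary data $h^\flat$, we have
$$|y-x|\,|G(h)|\to|G(h^\flat)|,\qquad \mathcal E(h)-2\log|y-x|\to\mathcal E(h^\flat).$$
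Any $h$ can be reduced to a constant by moving points and creating or annihilating adjacent pairs. This proves the identity.

For each $n\in\mathbb Z^g$ there is a locally constant $h_n$ with increments $n_a$, unique up to an additive constant. For $d=1$ we have $\tau(1)=\sum_nG(h_n)$, so
$$|\tau(1)|\le|G(0)|\sum_{n\in\mathbb Z^g}e^{-\mathcal E(h_n)/2}. \tag{11}$$
Lemma 3(b) now gives $G(0)\neq0$. ∎

So the denominator in Theorem 1 is nonzero. By Lemmas 2 and 3, the tame function
$$M_D=\hat F/\Lambda(\hat F)\qquad(d=2)$$
depends only on the marked domain. We must show that $\mathbb P[\boldsymbol\alpha=\alpha]=\Lambda_\alpha(M_D)$.

## 5. A uniform bound

We return to $h\in\{0,1\}$. For $R>1$, call a Fuchsian presentation *$R$-good* if there are $\phi_a\in PSL_2(\mathbb R)$ such that:

- $\Delta_a=\phi_a\{|\zeta|\le1\}$ and $\gamma_a\circ\phi_{-a}(\zeta)=\phi_a(-1/\zeta)$;
- the discs $\phi_a\{|\zeta|\le R^4\}$ are disjoint and contain neither $\infty$ nor a marked point.

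We then use $\zeta$ as a coordinate near $\Delta_a$, and take $C_a=\{|\zeta|=R\}$.

**Lemma 6.** *There is $R=R(D,h)>1$ with the following property. For every simple slit $\eta[0,t]$ from $x_1$ into $D$, the domain $D_t$, with the tip marked in place of $x_1$, has an $R$-good presentation.*

*Proof.* Let $\partial_0$ be the boundary component containing $x_1$. Join the other components $\partial_j$ to $\partial_0$ by disjoint smooth strips, foliated by arcs $c_j^s$, $0\le s\le1$. Let $e_j^s$ be the part of $c_j^s$ from $\partial_j$ to its first hit of $\partial_0\cup\eta[0,t]$.

Fix an integer $m>2(g+2N)$. Consider the doubly connected domain between $\partial_j$ and $\partial_0\cup\eta[0,t]$. In it, consecutive arcs $e_j^{i/m}$ bound $m$ quadrilaterals. Each marked point and each other boundary component meets at most two of them. So one quadrilateral $Q_j$ meets none.

The $Q_j$ are disjoint, because their sides do not cross and $Q_j$ meets no $\partial_{j'}$ with $j'\ne0,j$. Their middle arcs form a cut system of $D_t$. Each $Q_j$ contains the arcs $e_j^s$ for an interval of $s$ of length $1/m$. Passing to subarcs can only increase modulus, so these arcs form a family of modulus at least $\mu(D,h)>0$.

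Lift the $Q_j$ along the $2g$ sides of the fundamental polygon. Each lift meets $\partial\mathbb H$ in two intervals. Choose $\phi_a$ mapping $\pm[R_a^{-1},R_a]$ onto these intervals, with $\phi_a(\infty)$ on the side of the polygon. The modulus bound keeps $R_a$ bounded away from $1$. The normalization is unique, so $\gamma_a\circ\phi_{-a}(\zeta)=\phi_a(-1/\zeta)$. The intervals $\phi_a[-R_a,R_a]$ are disjoint and avoid the marked points of the polygon. Take $R>1$ with $R^4$ below the lower bound for $R_a$, and move $\infty$ outside these intervals. ∎

In the next two lemmas, constants depend only on $R,g,N$.

**Lemma 7.** *In an $R$-good presentation, $|G(0)|\ge c>0$.*

*Proof.* The half-annuli $\{1<|\zeta|<R\}\cap\mathbb H$ give $\mathcal E(h_n)\ge c|n|^2$. By (11), it suffices to bound $|\tau(1)|$ from below. Suppose $\tau(1)\to0$ along a sequence of $R$-good presentations, with operators $\mathcal L_m$.

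In the coordinates $\zeta$, the kernel $K$ becomes
$$\frac{\sqrt{\phi_b'(\zeta)\phi_a'(\zeta')}}{\phi_b(\zeta)-\phi_a(\zeta')}.$$
For $a=b$ this is $1/(\zeta-\zeta')$. For $a\ne b$ it is locally uniformly bounded on $|\zeta|,|\zeta'|<R^4$, by Koebe's quarter theorem. Along a subsequence, the kernels and their Fredholm determinants converge. The limit operator therefore has a fixed vector $f\ne0$. The proof of (7) in Lemma 3(a) is local to each pair of discs, so $f$ satisfies (7).

The function $f_m=\mathcal L_mf$ is holomorphic on the $m$-th domain $P$ and vanishes at $\infty$. It converges to $f$ on the annuli $R^{-1}<|\zeta|<R^4$. Apply Cauchy's theorem to $f_m(z)\overline{f_m(\bar z)}\,dz$ on $P\cap\mathbb H$. It expresses $\int_{P\cap\mathbb R}|f_m|^2$ as a sum of integrals over the semicircles $|\zeta|=1$. In the limit these cancel in pairs, by (7). So $f$ vanishes on $[1,R]$ in every chart, a contradiction. ∎

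**Lemma 8.** *In an $R$-good presentation with $d=2$, and for unit $u_i,v_j$,*
$$|\hat F_k|\le Ce^{-ck^2}\|\rho\|^k\,e^{-\mathcal E(h)/2}.$$

*Proof.* Fix a nonzero integrand (5) occurring in $\hat F_k$.

*Smearing.* We use Onsager's device. Spread the charge of each contour point $z_p=\phi_a(\zeta_p)$ uniformly on the circle about $z_p$ of radius $r_p=\delta|\phi_a'(\zeta_p)|$. Take $\delta=\delta(R)$ so small that the discs of the inner points lie in $\{|\zeta|<R^{-1/2}\}$ and those of the outer points lie in $\{R^{1/2}<|\zeta|<R^2\}$. Marked points remain atoms.

Let $\mu_1,\mu_2$ be the resulting signed measures of the two colours, and put $\mu_\pm=\mu_1\pm\mu_2$. Let $I(\mu)=-\iint\log|z-w|\,d\mu\,d\mu$, omitting the self-interaction of atoms.

Averaging over circles can only increase $\log|z_p-z_q|$. It leaves this unchanged for opposite charges, whose discs are disjoint. Hence
$$|\mathcal C|\prod_{\text{contour points}}r_p^{1/2}\le e^{-(I(\mu_1)+I(\mu_2))/2}=e^{-(I(\mu_+)+I(\mu_-))/4}.$$
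Also $|\sqrt{\gamma_a'(\xi)}\,d\xi|=\delta^{-1}(r_\xi r_{\gamma_a\xi})^{1/2}|d\zeta|/|\zeta|$. There are at most $C^k$ choices of letters and colours. So it suffices to prove
$$I(\mu_-)\ge\mathcal E(h)-C,\qquad I(\mu_+)\ge\mathcal E(h)-C+ck^2. \tag{12}$$

Let $\mu=\mu_\pm$, and let $V=\int\log|\cdot-w|\,d\mu(w)$. Then $I(\mu)=\frac1{2\pi}\int_{\mathbb C}|\nabla V|^2$. Here and below, energies are regularized at the marked points as in the definition of $\mathcal E$.

*Folding.* Let $\Omega$ be the exterior of the discs $\{|\zeta|\le R^2\}$. Replacing $V$ by $\frac12(V(z)+V(\bar z))$ does not increase its energy on $\Omega$. Let $f$ be $-1/\pi$ times a harmonic conjugate of this symmetrized function on the simply connected set $\Omega\cap\mathbb H$. Then
$$\frac1{2\pi}\int_\Omega|\nabla V|^2\ge\pi\int_{\Omega\cap\mathbb H}|\nabla f|^2 .$$
On $\Omega\cap\mathbb R$ the function $f$ is piecewise constant. Its increment across a marked point or a disc is the $\mu$-mass there. For $\mu_+$ this is the increment of $h$, and for $\mu_-$ it has the same parity. After adding a constant, $f\equiv h\pmod 2$ on $\Omega\cap\mathbb R$. So
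$$\tilde f=\operatorname{dist}(f,2\mathbb Z)$$
takes values in $[0,1]$, has boundary values $h$, and satisfies $|\nabla\tilde f|\le|\nabla f|$.

*Gluing.* Near $\Delta_a$, let $\ell$ be the affine function of $\arg\zeta$ with boundary values $h$. On $R^2\le|\zeta|\le R^3$, replace $\tilde f$ by
$$(\cos s)\tilde f+(1-\cos s)\ell,$$
where $s$ decreases linearly in $|\zeta|$ from $\pi/2$ to $0$. In the coordinate $\zeta$, its squared gradient is at most
$$(\cos s\,|\nabla f|+C\sin s)^2\le|\nabla f|^2+C^2.$$
Extend by $\ell$ on $1\le|\zeta|\le R^2$. The result glues to a function on $D$ with boundary values $h$. Near each marked point it differs from $H$ by a Lipschitz function. Dirichlet's principle gives
$$\mathcal E(h)\le\frac1{2\pi}\int_\Omega|\nabla V|^2+C.$$

Finally, let $k_a$ be the number of occurrences of the letter $a$. The annulus $R^{-1/2}<|\zeta|<R^{1/2}$ at $\Delta_a$ is disjoint from $\Omega$ and surrounds $\mu_+$-mass $k_a$. It therefore contributes at least $k_a^2\log R$ to $I(\mu_+)$. Since $\sum_ak_a=k$, (12) follows. ∎

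By (9) and Lemmas 5, 7 and 8, in an $R$-good presentation $M_D$ is $B$-tame with $B=B(R,g,N)$. Lemmas 2 and 6 then give
$$|\Lambda_{\mathcal A}(M_{D_t})|\le C(D,h)\qquad\text{for all slits }\eta[0,t]\text{ and all }\mathcal A. \tag{13}$$

## 6. Proof of Theorem 1

We use induction on $N$, for all domains at once. If $N=0$ there is only one arc system, and $\Lambda(M_D)=1$.

Let $N\ge1$, and let $\eta$ be the level line from $x_1$. For $t<T$, identify laminations of $D_t$ with those of $D$ by attaching $\eta[0,t]$, and transport $v_1$ along $\eta$ to the tip. By (13), the process
$$Y_t=\Lambda_\alpha(M_{D_t})$$
is bounded.

Fix a cut system $\mathfrak c$ of $D$. Let $\sigma_{\mathfrak c}$ be the minimum of $T$ and the first time $\eta$ meets a cut. Before this time, $\eta$ lifts to the fundamental polygon. Let $\psi_t$ be the chordal Loewner maps of this single lift, so that $\partial_t\psi_t=2/(\psi_t-\theta_t)$.

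Extended by reflection, $\psi_t$ gives a presentation of $D_t$ with the same $\rho_a$ and $n_a$. In (4) and (5), this replaces each point $z_p$ other than the tip by $\psi_t(z_p)$, with a factor $\sqrt{\psi_t'(z_p)}$. These factors are harmless at the marked points. The tip is placed at $x=\theta_t$. Call the result $\hat F(t,x)$.

We localize so that $\eta$ stays away from the contours, which may be taken arbitrarily close to the cuts. The estimate behind (6) then justifies termwise differentiation, also after applying $\Lambda_{\mathcal A}$.

**Step 1: a differential equation.** By symmetry, suppose the tip has colour $1$. In this step, omit the tip from $j_1,j_2,J$. At $x=\theta_t$, with all three evaluated at $x$, (5) gives
$$\partial_x\mathcal C=j_1\mathcal C,\qquad\partial_x^2\mathcal C=(j_1^2+j_1')\mathcal C,\qquad\partial_t\mathcal C=-(j_1^2+j_2^2+2j_1')\mathcal C,$$
where $\mathcal C$ includes the factors $\sqrt{\psi_t'}$. Therefore
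$$(\partial_t+2\partial_x^2)\,\mathcal C=(j_1^2-j_2^2)\,\mathcal C=(2J\partial_x-J^2)\,\mathcal C. \tag{14}$$

Write the differential $\omega$ of this presentation as $\omega_t(z)=1/(z-x)+\beta_t(z;x)$, and put $b_t=\beta_t(\theta_t;\theta_t)$. By Lemma 4, $\langle J(z)\rangle=\beta_t(z;x)\hat F$. Also $\langle J(z)^2\rangle$ is $\hat F$ times a factor independent of $(\rho,u,v)$. Differentiate the first identity in $x$ at fixed $z$, and then let $z\to x$. Equation (14) becomes
$$(\partial_t+2\partial_x^2-2b_t\partial_x)\hat F=V_t\hat F,$$
with $V_t$ independent of $(\rho,u,v)$.

So $\Lambda_\alpha(\hat F)$ and $\Lambda(\hat F)$ satisfy this same equation. By (9) and (10), $\partial_x\log\Lambda(\hat F)=b_t$. Their ratio therefore satisfies, at $x=\theta_t$,
$$(\partial_t+2\partial_x^2+2b_t\partial_x)\,\frac{\Lambda_\alpha(\hat F)}{\Lambda(\hat F)}=0. \tag{15}$$

**Step 2: the drift.** By (L3), $d\theta_t=2\,dB_t+A_t\,dt$. By (L2), the harmonic extension $H_t(z)$ of $h_t$ is a martingale until $\eta$ comes near $z$. So
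$$-2\pi i\,\partial_zH_t(z)=\psi_t'(z)\Big(\frac1Z+\beta_t(\psi_t(z);\theta_t)\Big),\qquad Z=\psi_t(z)-\theta_t,$$
is a local martingale. The formula $\beta_t=\langle J\rangle/G$ for $d=1$ shows that $\beta_t$ is $C^1$ in $t$ and holomorphic in $(z,x)$.

By Itô's formula, the drift is $\psi_t'(z)$ times a meromorphic function of $Z$, of the form $(A_t-2b_t)/Z^2+O(1/Z)$. It vanishes on a countable dense set of $z$, hence identically. So $A_t=2b_t$ for almost every $t$.

By (15), $Y$ is a local martingale on $[0,\sigma_{\mathfrak c})$.

**Step 3: the terminal value.** Fix a realization of $\eta$ that avoids the cuts, and let $y_i$ be its endpoint. The kernel $K$ is Möbius covariant. We may therefore move $y_i$ to $\infty$, and renormalize $\psi_t$ to fix $\infty$ and send the tip to $0$. Up to a common factor, $\hat F$ for $D_t$ is then the series (4), on fixed contours, with the kernel
$$K_t(z,w)=\frac{\sqrt{\psi_t'(z)\psi_t'(w)}}{\psi_t(z)-\psi_t(w)},\quad K_t(z,x_1)=\frac{\sqrt{\psi_t'(z)}}{\psi_t(z)},\quad K_t(y_i,w)=\sqrt{\psi_t'(w)},\quad K_t(y_i,x_1)=1.$$

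Let $\Omega^-$ and $\Omega^+$ be the left and right components of $\mathbb H\setminus\eta$, each doubled across $\mathbb R$. Choose real points $z^\pm\in\Omega^\pm$. The harmonic measure of $\eta[t,T]$ in either component tends to zero as $t\to T$. So $\arg\psi_t$ tends to $\pi$ on $\Omega^-\cap\mathbb H$ and to $0$ on $\Omega^+\cap\mathbb H$. By reflection, locally uniformly on $\Omega^\pm$,
$$\psi_t/\psi_t(z^\pm)\to1,\qquad\psi_t'/\psi_t\to0. \tag{16}$$

Multiply each row indexed by a point of $\Omega^\pm$ by $|\psi_t(z^\pm)|^{1/2}$, and divide each such column by the same number. This changes no term of $\hat F$. Indeed, the total charge in $\Omega^\pm$ is the increment of $h$ along the corresponding half-line, which is zero.

After this rescaling, (16) shows that the entries between $\Omega^-$ and $\Omega^+$ tend to zero. So do the entries in the column $x_1$ and the row $y_i$, except for their common entry. By Carathéodory's kernel theorem, the entries within $\Omega^\pm$ converge to
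$$\frac{\sqrt{\phi'(z)\phi'(w)}}{\phi(z)-\phi(w)},$$
where $\phi$ maps $\Omega^\pm\cap\mathbb H$ conformally onto $\mathbb H$. This is the kernel of a two-sphere presentation of $D\setminus\eta$. By the uniformity in (6),
$$\hat F_{D_t}\longrightarrow\pm(u_iv_1)\,\hat F_{D\setminus\eta}\qquad\text{tamely}. \tag{17}$$
If $D\setminus\eta$ is disconnected, then $\hat F$, the functionals and the law of the level lines all factor over its two components.

For a lamination $L'$ of $D\setminus\eta$ we have $(u_iv_1)W_{L'}=W_{L'\cup\eta}$. Moreover $\nu(L'\cup\eta)=\nu(L')$. This holds because the chain $\{h_T=1\}$ maps to $\{h=1\}-\eta$, and $H_1(D\setminus\eta)\to H_1(D)$ is injective. Hence, by Lemma 2, for every tame $f$,
$$\Lambda\big((u_iv_1)f\big)=\Lambda(f),\qquad\Lambda_\alpha\big((u_iv_1)f\big)=\Lambda_{\mathcal A}(f),$$
where $\mathcal A=\{\alpha':\alpha'\cup\eta=\alpha\}$.

Now (17), the induction hypothesis and (L2) give
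$$Y_T:=\lim_{t\to T}Y_t=\Lambda_{\mathcal A}(M_{D\setminus\eta})=\mathbb P[\boldsymbol\alpha=\alpha\mid\eta]. \tag{18}$$

**Step 4: conclusion.** Every simple arc between marked points avoids some cut system. For a separating arc, choose cuts in the two complementary components. For a non-separating arc, start with a parallel copy of it and add cuts in the complement. By approximation, there is a countable family $\mathfrak c_1,\mathfrak c_2,\dots$ such that every simple arc avoids one of them. By (L1), (18) therefore holds almost surely.

Since $Y$ is bounded, each stopped process $Y^{\sigma_{\mathfrak c}}$ is a martingale. The identity
$$Y^{\sigma\vee\sigma'}=Y^\sigma+Y^{\sigma'}-Y^{\sigma\wedge\sigma'}$$
shows that $Y$ stopped at $\sigma_{\mathfrak c_1}\vee\dots\vee\sigma_{\mathfrak c_m}$ is a martingale too. Almost surely this time equals $T$ for large $m$. Bounded convergence gives
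$$\Lambda_\alpha(M_D)=Y_0=\mathbb E[Y_T]=\mathbb P[\boldsymbol\alpha=\alpha].$$

The tail bound follows because, by (2), $\hat F_j$ involves only laminations with $|L|\le j$. ∎

## 7. The annulus

Let $D=\{e^{-r}<|z|<1\}$ and $N\ge1$. Then $\Gamma$ is generated by $z\mapsto qz$, with $q=e^{-2\pi^2/r}$. Formula (1) is Möbius covariant, so we may use this coordinate. The outer circle lifts to $\mathbb R_+$ and the inner circle to $\mathbb R_-$. Choose a cut with $n_1=0$, and put
$$E(z,w)=|z-w|\prod_{m\ge1}\frac{(1-q^mz/w)(1-q^mw/z)}{(1-q^m)^2}.$$

For $d=1$, formula (1) and the Jacobi triple product give
$$\tau(\chi)=\frac{\sum_{k\in\mathbb Z}(-\chi)^kq^{k^2/2}}{\prod_{m\ge1}(1-q^m)},\qquad S(y,x)=\sum_{m\in\mathbb Z}\frac{\chi^mq^{m/2}}{y-q^mx}.$$
The classical formulas of Kronecker and Frobenius (the genus one case of Fay's identity [F1]) give
$$F=\tau\Big(\chi\prod_pz_p^{\varepsilon_p}\Big)\det\Big[\frac1{y_i-x_j}\Big]\prod_{p<p'}\Big(\frac{E(z_p,z_{p'})}{|z_p-z_{p'}|}\Big)^{\varepsilon_p\varepsilon_{p'}}.$$

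Now take $d=2$ and $\rho=\operatorname{diag}(\chi,\chi^{-1})$. Colour the marked points so that each colour has total charge zero. Put $s_p=\varepsilon_p$ for colour $1$ and $s_p=-\varepsilon_p$ for colour $2$. Multiplying the two rank one formulas and keeping degree zero gives
$$M_D=\prod_{p<p',\ c_p\ne c_{p'}}E(z_p,z_{p'})^{-\varepsilon_p\varepsilon_{p'}}\ \sum_{k\in\mathbb Z}q^{k^2}\chi^{2k}\prod_p|z_p|^{ks_p}. \tag{19}$$
The overall sign is that of a ratio of Cauchy determinants. It is positive because, by the case $g=0$ of Theorem 1, that ratio is a probability.

Since $\hat F$ is even in $\rho$, only laminations with $|L|$ even occur in it. Two-colouring the complement shows that all their arcs join an $x$ to a $y$.

**All lines cross.** Suppose the two circles carry equally many marked points. Let $\alpha$ be an all-crossing arc system, and choose the cut disjoint from it. Take $s_p=1$ on the outer circle and $s_p=-1$ on the inner circle. Only all-crossing laminations contribute to (19), and different windings give different powers of $\chi$. Reading off the constant coefficient,
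$$\mathbb P[\boldsymbol\alpha=\alpha]=\prod_{p<p',\ c_p\ne c_{p'}}E(z_p,z_{p'})^{-\varepsilon_p\varepsilon_{p'}}.$$
This is [HLW, Theorem 1.2], in the form obtained by modular transformation in the proof of their Proposition 2.1.

**Two points on each circle.** Let $x_2<y_2<0<x_1<y_1$. There are four non-crossing arc systems. Label them by $i,j\in\{0,1\}$, where $\pi i$ and $\pi j$ are the values that the outer and inner level lines present to the doubly connected region between them. Let $P_{ij}$ be their probabilities, and let $P_\times$ be the crossing probability. Put
$$A_k=q^{k^2}\Big(\frac{y_1y_2}{x_1x_2}\Big)^k,\qquad B_k=\frac{E(x_1,y_2)E(x_2,y_1)}{E(x_1,x_2)E(y_1,y_2)}\,q^{k^2}\Big(\frac{y_1x_2}{x_1y_2}\Big)^k.$$

**Corollary 9.** *We have $P_\times=\sum_{k\in\mathbb Z}(A_k-B_k)$, and*
$$\begin{aligned}
P_{00}&=\sum_{k\ge1}k\,(B_{1+k}+B_{1-k}-A_k-A_{-k}),&
P_{11}&=\sum_{k\ge1}k\,(B_k+B_{-k}-A_k-A_{-k}),\\
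P_{10}&=\sum_{k\ge1}k\,(A_k+A_{-1-k}-B_{1+k}-B_{-k}),&
P_{01}&=\sum_{k\ge1}k\,(A_{-k}+A_{1+k}-B_{1+k}-B_{-k}).
\end{aligned}$$

*Proof.* In the system $(i,j)$, the outer arc has holonomy $\rho^{-i}$ and the inner arc has holonomy $\rho^{j}$. Let
$$f_{ij}(\chi)=\sum_Lp_L(M_D)(\chi+\chi^{-1})^{\#\text{loops}},$$
summed over laminations with these arcs. This function is symmetric under $\chi\mapsto\chi^{-1}$. By Theorem 1, $P_{ij}$ is its coefficient of $\chi^{|i-j|}$.

Give the outer points colour $2$, and give the inner points first colour $2$ and then colour $1$. Formula (19) yields
$$\begin{aligned}
A(\chi)&:=\sum_kA_k\chi^{2k}-P_\times=\sum_{i,j}\chi^{i-j}f_{ij},\\
B(\chi)&:=\sum_kB_k\chi^{2k}=\sum_{i,j}\chi^{i+j}f_{ij}.
\end{aligned}$$
Setting $\chi=1$ gives $P_\times$. With $\operatorname{Sym}f=f(\chi)+f(\chi^{-1})$, the symmetry of the $f_{ij}$ gives
$$(2-\chi^2-\chi^{-2})f_{ij}=(-1)^{i+j}\operatorname{Sym}\big[\chi^{i-j}A-\chi^{i+j-2}B\big].$$
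If the right side has coefficients $t_m$, then the coefficient of $\chi^m$ in $f_{ij}$ is $-\sum_{k\ge1}k\,t_{m+2k}$. Take $m=|i-j|$. ∎
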